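\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ik}{\int_{\mathbf k}}

\begin{document}
\title{Relaxation of a Bose Gas after a Quench of Arbitrary Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kain and Ling \cite{KL} showed that the self-consistent Bogoliubov equations for a quenched Bose gas admit a steady state whose time-averaged momentum distribution is that of a generalized Gibbs ensemble. Their argument assumes that the condensate density has already stopped changing. We prove that the gas does reach such a state, for every initial scattering length $a_i\ge0$ and every final scattering length $a_f>0$, with no adiabatic or weak-coupling approximation. The condensate density converges to a positive limit, the quasiparticle occupations converge in norm, and smeared correlation functions converge to those of the generalized Gibbs ensemble without time averaging. We also obtain closed-form bounds on the condensate density. They exclude complete depletion at any time and, for an ideal condensate quenched to the model's unitary point, place the final condensate fraction between $0.16$ and $0.32$.
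\end{abstract}
\maketitle

\section{Introduction}

A sudden change of the scattering length is one of the cleanest ways to drive an ultracold gas far from equilibrium. Experiments on Bose gases quenched to unitarity have found a momentum distribution that settles before three-body loss destroys the sample \cite{Makotyn,Eigen}. This raises the question of whether coherent, collisionless dynamics is enough to produce a steady state, and whether a condensate survives in it.

For a shallow quench the condensate density $n_c$ can be held fixed, and relaxation follows from the dephasing of independent Bogoliubov modes \cite{Natu,Martone}. Relaxation to a generalized Gibbs ensemble (GGE) \cite{Rigol} has been established for broad classes of time-independent quadratic Hamiltonians \cite{Gluza,Murthy}. A deep quench is different, because the modes deplete the condensate that drives them. This feedback can sustain oscillations forever, as it does in paired Fermi gases \cite{Yuzbashyan} and in the large-$N$ lattice $O(N)$ model \cite{Giachetti}. The analysis of those two cases rests on integrability. For the unitary Bose gas, variational and cumulant theories have been explored mainly by numerical integration \cite{Sykes,Munoz,Colussi}.

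The theory that concerns us is that of Yin and Radzihovsky \cite{YR13,YR16}, in which $n_c(t)$ is fixed by atom number conservation. Their quasi-adiabatic solution suggested that the condensate disappears beyond a critical quench depth \cite{YR13}. Kain and Ling \cite{KL} wrote closed equations that retain the nonadiabatic terms and found numerically that a condensate remains. They also showed that the assumption $\dot n_c\approx0$ is self-consistent at long times, and that under it the time-averaged momentum distribution is given by a GGE. Such an argument does not show that the solution starting from the quench approaches a steady state. To our knowledge this has remained unproved, and we prove it here for all quenches. We do not use integrability. Instead we view the mode equations as a Dirac equation in which time is the coordinate and the kinetic energy is the spectral parameter.

The paper proceeds as follows. In Sec.~II, we integrate the rate equation for $n_c$ and combine the result with number conservation. This gives a lower bound on $n_c(t)$ and a family of conserved functionals.

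In Sec.~III, we state the convergence result and prove it from two time-averaged estimates. The first, derived in Sec.~IV, says that $n_c$ is nearly constant most of the time. The second, derived in Sec.~V, says that quasiparticles neither escape to zero or infinite momentum nor accumulate in ever narrower momentum shells.

In Sec.~VI, we derive two sum rules and use them to bound the final condensate fraction. We conclude in Sec.~VII. Existence and uniqueness of the solution are proved in the Appendix.

\section{Model and Conservation Laws}

We consider a uniform three-dimensional gas of density $n$ in the thermodynamic limit. We set $\hbar=2m=1$, so that $\epsilon=k^2$ and $g_{i,f}=8\pi a_{i,f}$, and write $\ik=\int d^3k/(2\pi)^3=\int\sqrt\epsilon\,d\epsilon/4\pi^2$. The noncondensed atoms evolve under \cite{YR13,KL}
\begin{equation}
\hat H_2=\sum_{\mathbf k\ne0}\Big[(\epsilon+\sigma)\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}+\frac\sigma2\big(\hat a^\dagger_{\mathbf k}\hat a^\dagger_{-\mathbf k}+\hat a_{\mathbf k}\hat a_{-\mathbf k}\big)\Big].
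\end{equation}
Here $\sigma(t)=g_fn_c(t)$ for $t\ge0$, and $\sigma=\sigma_i\equiv g_in_i$ for $t<0$. The gas starts in the pre-quench ground state, with $n_c(0)=n_i$ and $n_i+8(n_ia_i)^{3/2}/3\sqrt\pi=n$. For a constant mean field $b\ge0$ we define
\begin{equation}
E_b=\sqrt{\epsilon(\epsilon+2b)},\qquad u_b^2,\,v_b^2=\frac12\Big(\frac{\epsilon+b}{E_b}\pm1\Big),\qquad w_b=\frac{E_b}{\epsilon}.
\end{equation}
The subscript $i$ on these symbols means $b=\sigma_i$.

Let $\hat a_{\mathbf k}(t)=U\hat\alpha_{\mathbf k}+V^*\hat\alpha^\dagger_{-\mathbf k}$, where $\hat\alpha_{\mathbf k}$ annihilates the initial state. The vector $y=(U,V)$ obeys
\begin{equation}
i\dot U=(\epsilon+\sigma)U+\sigma V,\qquad -i\dot V=(\epsilon+\sigma)V+\sigma U,
\label{mode}
\end{equation}
with $y(0)=y_i\equiv(u_i,-v_i)$. The momentum distribution is $n_k=|V|^2$, and the pair amplitude is $\kappa=UV^*$. The combinations $X=|U+V|^2/2=\frac12+n_k+\re\kappa$, $P=|U-V|^2/2$, and $Y=\im\kappa$ satisfy
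\begin{equation}
\dot X=2\epsilon Y,\qquad \dot P=-2(\epsilon+2\sigma)Y,\qquad \dot Y=\epsilon P-(\epsilon+2\sigma)X .
\label{XPY}
\end{equation}
The system is closed by $\dot n_c=2\sigma\ik Y$. These are Eqs.~(10) and (20) of Ref.~\cite{KL}, whose variables are $c_k=u_\sigma U+v_\sigma V$ and $d_k=-(v_\sigma U+u_\sigma V)$. The $\dot n_c$-induced interaction of that work is therefore fully included.

Since $2Y=\dot X/\epsilon$, the rate equation can be integrated:
\begin{equation}
\ln\frac{n_c(t)}{n_i}=g_f\ik\frac{X(t)-X(0)}{\epsilon}.
\label{log}
\end{equation}
We show in the Appendix that Eqs.~(\ref{mode}) and (\ref{log}) have exactly one continuous solution on $[0,\infty)$, and that it conserves the atom number,
\begin{equation}
n_c(t)+\ik n_k(t)=n .
\label{number}
\end{equation}

To combine these two laws, we count quasiparticles with respect to an arbitrary constant $b>0$. Their occupation $N_b=|v_bU+u_bV|^2$ satisfies
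\begin{equation}
w_bN_b=n_k+\frac12+\frac{bX}{\epsilon}-\frac{E_b}{2\epsilon}.
\label{Nb}
\end{equation}
We use $N_b\ge0$, $X(0)\le\frac12$, and $\ik(E_b-\epsilon-b)/2\epsilon=-(2b)^{3/2}/12\pi^2$. Equations (\ref{log})--(\ref{Nb}) then give $\ln(n_i/n_c)\le(g_f/b)[n+(2b)^{3/2}/12\pi^2]$. The best choice, $(2b)^{3/2}=24\pi^2n$, yields
\begin{equation}
n_c(t)\ge n_i\exp\big[-4(3/\pi)^{1/3}a_fn^{1/3}\big]\qquad\text{for all }t\ge0 .
\label{alltime}
\end{equation}
Thus $0<\sigma_-\le\sigma(t)\le\sigma_+\equiv\max(g_fn,\sigma_i)$ for $t\ge0$. From now on, $\lesssim$ denotes an inequality up to a constant that may depend on $n$, $a_i$, and $a_f$, but not on time.

The mean field is also uniformly continuous. From $|\kappa|^2=n_k(n_k+1)$ we have $|X-\frac12|,|Y|\le2n_k+\sqrt{n_k}$. For $M\ge1$, Eq.~(\ref{number}) and the Cauchy--Schwarz inequality give $\int_{\epsilon<M}|Y|\lesssim M^{3/4}$ and $\int_{\epsilon>M}|X-\frac12|/\epsilon\lesssim M^{-1/4}$. (Integrals with no differential shown are taken with the measure of $\ik$.) Choosing $M=1/h$ in Eq.~(\ref{log}), we find
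\begin{equation}
|\sigma(t+h)-\sigma(t)|\lesssim h^{1/4}\qquad(t\ge0,\ 0<h\le1).
\label{holder}
\end{equation}

Finally, we subtract from Eq.~(\ref{Nb}) its initial value and integrate. With $n_b=b/g_f$, the result is
\begin{equation}
\Psi_b(n_c(t))+\ik w_bN_b(t)=K(b),\qquad \Psi_b(x)=x-n_b-n_b\ln\frac{x}{n_b},
\label{casimir}
\end{equation}
where $K(b)=n_i-n_b+n_b\ln(n_b/n_i)+\ik w_bN_b(0)$ is finite and continuous in $b$. The function $\Psi_b$ is nonnegative and vanishes only at $x=n_b$. Equation (\ref{casimir}) will play the role of a conserved functional in the energy--Casimir method \cite{Holm}. It also implies
\begin{equation}
\int_{\epsilon<1}(P+X/\epsilon)\lesssim1 .
\label{IRenergy}
\end{equation}

\section{Nonequilibrium State and Convergence to It}

Our main result is the following. \emph{For every $n>0$, $a_i\ge0$, and $a_f>0$, there are a density $n_c^s>0$ and occupations $N^s_k\ge0$ such that, with $b=\sigma^s\equiv g_fn_c^s$ and as $t\to\infty$,}
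\begin{gather}
n_c(t)\to n_c^s,\label{R1}\\
\ik w_b\,\big||d_k(t)|^2-N_k^s\big|\to0,\label{R2}\\
\ik f(\mathbf k)\,n_k(t)\to\ik f(\mathbf k)\big[(u_b^2+v_b^2)N^s_k+v_b^2\big]\quad\text{for every bounded }f .\label{R3}
\end{gather}
\emph{All equal-time correlation functions of the field, smeared with Schwartz test functions, converge to those of the GGE with quasiparticle energies $E_b$ and mode temperatures $k_BT_k=E_b/\ln(1+1/N_k^s)$.}

The plan is to construct $N^s$ first, and then to show that it eventually exhausts the right-hand side of Eq.~(\ref{casimir}) for one value of $b$. Nothing is then left over for $\Psi_b$.

We need some textbook facts \cite{Garnett}. A bounded analytic function $f$ in a half plane or quadrant is the Poisson integral of its boundary values, and $\ln|f|$ is at most the Poisson integral of its boundary values. If uniformly bounded analytic functions converge pointwise, their boundary values converge weakly, that is, when integrated against any $L^1$ function. An analytic function with positive real part is represented by a positive measure on the real axis, whose absolutely continuous part has the boundary real part as its density. Pointwise convergence of such functions implies convergence of the measures on continuous test functions of compact support.

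We continue Eq.~(\ref{mode}) to $\epsilon=\lambda+i\eta$ with $\eta>0$, keeping the actual $\sigma(t)$. The quantities $F=|U|^2-|V|^2$ and $z=V/U$ obey
\begin{equation}
\dot F=2\eta\,(|U|^2+|V|^2),\qquad \dot z=2i(\epsilon+\sigma)z+i\sigma(1+z^2).
\label{flux}
\end{equation}
In the unit disc, $d|z|/dt\le-2\eta|z|+\sigma_+(1-|z|^2)$. The disc $|z|\le r(\eta)$ defined by $2\eta r=\sigma_+(1-r^2)$ is therefore invariant, and
\begin{equation}
r\le\sigma_+/2\eta,\qquad 1-r^2\gtrsim\min(1,\eta).
\label{r}
\end{equation}
The difference of two solutions $z$ is the constant Wronskian divided by $U_1U_2$. Since $|U|^2\ge F$ grows at least as $e^{2\eta t}$, solutions that start in the unit disc approach each other as $e^{-2\eta t}$, uniformly for $0\le\sigma\le\sigma_+$.

Starting from $z=0$ in the remote past thus defines a solution $z_-(\epsilon,t)$. The ratio $U/V$ obeys the time-reversed equation, and starting it from $0$ in the remote future defines $z_+(\epsilon,t)$. These are the Weyl functions of the Dirac equation (\ref{mode}). They are analytic in $\epsilon$, bounded by $r(\eta)$, and continuous under locally uniform convergence of $\sigma$. For $\sigma\equiv b$ both equal $\zeta_b=-b/(\epsilon+b+E_b)$, which is $-v_b/u_b$ on the positive axis. On that axis, $z_-$ is the ratio $V/U$ of the physical solution.

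For a vector $y$ and $|z|<1$, define
\begin{equation}
G(y,z)=\frac{|U-zV|^2}{1-|z|^2}=F+\frac{|V-z^*U|^2}{1-|z|^2}.
\label{G}
\end{equation}
For $\epsilon>0$ we have $N_b+1=G(y,\zeta_b)$. Moreover, at real $\epsilon$ the Wronskian and $F$ are both conserved, so $G$ is constant when $y$ follows Eq.~(\ref{mode}) and $z$ evolves as a ratio $U/V$. Our candidate for the final occupation is defined, for almost every $\epsilon>0$, by
\begin{equation}
A(\epsilon)\equiv N^s+1=G\big(y_i,z_+(\epsilon,0)\big)=G\big(y(t),z_+(\epsilon,t)\big).
\label{A}
\end{equation}

We first show that $N^s$ is an asymptotic lower bound. Let $z^t$ be the function $z_+(\epsilon,0)$ obtained when $\sigma$ is replaced by $b$ after time $t$. Then $N_b(t)+1=G(y_i,z^t)$. As $t\to\infty$, $z^t\to z_+(\cdot,0)$ in the upper half plane, and hence weakly on the real axis. Now
\begin{equation}
G(y,z)=\sup_{\chi\in\mathbb C}\big[2\re\chi^*(U-zV)-|\chi|^2(1-|z|^2)\big],
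\label{sup}
\end{equation}
where for $|V|<|U|$ the value is $+\infty$ on $|z|=1$. Each bracket is a convex quadratic function of $z$, so its integral is lower semicontinuous under weak convergence. Taking the supremum over bounded functions $\chi(\epsilon)$ gives
\begin{equation}
\liminf_{t\to\infty}\int_Sw_bN_b(t)\ge\int_Sw_bN^s
\label{lsc}
\end{equation}
for measurable $S$ within a compact subset of $(0,\infty)$, and then for every measurable $S$ by monotone convergence. By Eq.~(\ref{casimir}), $\ik w_bN^s$ is finite, so $|z_+|<1$ almost everywhere on the positive axis, and
\begin{equation}
0\le\limsup_{t\to\infty}\Psi_b(n_c(t))\le D(b)\equiv K(b)-\ik w_bN^s .
\label{D}
\end{equation}
The function $D$ is continuous. To prove Eq.~(\ref{R1}), it suffices to find a zero of $D$.

Write $\overline f=T^{-1}\int_0^Tf\,dt$. Let $N=N_{\sigma(t)}(t)=|d_k|^2$ and $w=w_{\sigma(t)}$ be the instantaneous occupation and weight. We use two estimates, proved in Secs.~IV and V.

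\emph{Estimate 1.} For each $L$, the oscillation $o_L(t)=\sup_{|\tau|\le L}|\sigma(t+\tau)-\sigma(t)|$ satisfies $\overline{o_L}\to0$ as $T\to\infty$.

\emph{Estimate 2.} For each $\delta>0$ there are a compact interval $J\subset(0,\infty)$ and a number $\delta'>0$ such that $\limsup_{T\to\infty}\overline{\int_BwN}\le\delta$, both when $B$ is the complement of $J$ and when $B\subset J$ is any fixed set of Lebesgue measure at most $\delta'$.

Consider the analytic functions $h_\pm=(1\pm z_-)(1\pm z_+)/(1-z_-z_+)$ at time $t$. Their real parts are positive:
\begin{equation}
\re h_\pm=\frac{|1\pm z_-|^2(1-|z_+|^2)+|1\pm z_+|^2(1-|z_-|^2)}{2|1-z_-z_+|^2}.
\end{equation}
On the positive axis this reads $A\re h_+=X+X_z$ and $A\re h_-=P+P_z$, with $z=z_+$ and
\begin{equation}
X_z=\frac{|1+z|^2}{2(1-|z|^2)},\qquad P_z=\frac{|1-z|^2}{2(1-|z|^2)}.
\label{XzPz}
\end{equation}
Since $X_zP_z\ge\frac14$, we have $\epsilon P_z+(\epsilon+2b)X_z\ge E_b$. We also have $\epsilon P+(\epsilon+2b)X=E_b(2N_b+1)$. Adding the two gives
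\begin{equation}
N_b+1\le A R_b,\qquad R_b=\frac{\epsilon\re h_-+(\epsilon+2b)\re h_+}{2E_b}.
\label{R}
\end{equation}
If $\sigma\equiv b$, then $h_+=1/h_-=\epsilon/E_b$ and $R_b=1$.

Fix a continuous $\varphi\ge0$ with compact support in $(0,\infty)$, and let $\Theta(t)=\ik w\varphi\,(R_{\sigma(t)}-1)$. This is bounded in $t$, because $h_\pm$ is bounded at $\epsilon=i$. Suppose that $t_j\to\infty$ and $\sigma(t_j+\cdot)\to b$ locally uniformly. The measures of $h_\pm$ then converge to those of the constant field, and they dominate their absolutely continuous parts, so $\limsup\Theta(t_j)\le0$. By compactness, $\Theta(t)$ is thus below any given positive number once $t$ and $L$ are large and $o_L(t)$ is small. Estimate 1 then gives $\limsup\overline\Theta\le0$.

Now take $J$ and $\delta'$ from Estimate 2. The function $A$ is integrable on $J$. We can therefore choose $\varphi$, supported near $J$, with $\ik w|\varphi-A1_J|\le\delta$ and with $\varphi\ge A$ on $J$ outside a set $B$ of arbitrarily small measure. Equation (\ref{casimir}) with $b=\sigma(t)$, followed by Eq.~(\ref{R}) on $J\setminus B$, gives
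\begin{equation}
D(\sigma(t))=\ik w(N-N^s)\le\Theta(t)+\int_{J^c}wN+\int_Bw(N+1)+\delta .
\end{equation}
For $B$ small enough, the time average of the right-hand side has upper limit at most $4\delta$. As $\delta$ is arbitrary, the continuous nonnegative function $D$ vanishes at some $\sigma^s\in[\sigma_-,\sigma_+]$. Equation (\ref{D}) now proves Eq.~(\ref{R1}).

For the rest of this section $b=\sigma^s$. Equation (\ref{casimir}) shows that $\ik w_bN_b(t)\to\ik w_bN^s$. By Eq.~(\ref{lsc}), applied to $S$ and to its complement, the same holds on every set $S$. Choosing in Eq.~(\ref{sup}) the value of $\chi$ that is optimal at $z_+(\epsilon,0)$, we obtain
\begin{equation}
N_b(t)-N^s\ge(\text{a term linear in }z^t-z_+)+|\chi|^2|z^t-z_+|^2,
\end{equation}
with $|\chi|\ge u_i-v_i>0$. On bounded sets $S$ away from $\epsilon=0$ where $\chi$ is bounded, the integral of the linear term tends to zero. Hence $z^t\to z_+$, and with it $N_b(t)\to N^s$, locally in measure. Nonnegative functions that converge in measure, and whose integrals converge to that of the limit, converge in norm. Thus $\ik w_b|N_b(t)-N^s|\to0$. The Bogoliubov angle is $\frac14\ln(1+2b/\epsilon)$, so
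\begin{equation}
\big|\sqrt N-\sqrt{N_b}\big|\lesssim|\sigma(t)-b|\,\sqrt{N_b+1}\,/(1+\epsilon).
\end{equation}
The right-hand side tends to zero in the $L^2$ norm with weight $w_b$, and Eq.~(\ref{R2}) follows.

It remains to show that the pair amplitude of the quasiparticles $\hat\gamma_{\mathbf k}=u_b\hat a_{\mathbf k}+v_b\hat a^\dagger_{-\mathbf k}$ dephases. It is
\begin{equation}
m_k=\langle\hat\gamma_{\mathbf k}\hat\gamma_{-\mathbf k}\rangle=(N_b+1)\,q^*,\qquad q=\frac{z_--\zeta_b}{1-\zeta_bz_-}.
\end{equation}
Since $\sigma(t)\to b$, every power of $z_-$ converges weakly on the real axis to the same power of $\zeta_b$. On a compact interval $J\subset(0,\infty)$, $|\zeta_b|$ stays below $1$, so expanding the denominator shows that $q\to0$ weakly. Because $N_b$ converges in norm, $m_k\to0$ weakly on $J$. Outside $J$ we use $|m_k|\le N_b+\sqrt{N_b}$, $1/E_b=w_b/(\epsilon+2b)$, and $\ik w_b/(\epsilon+2b)^2<\infty$. These make $\int_{J^c}|m_k|/E_b$ small, uniformly at late times, when $J$ is large. Therefore
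\begin{equation}
\ik f\,m_k/E_b\to0\qquad\text{for every bounded }f .
\label{dephase}
\end{equation}
Equation (\ref{R3}) follows from $n_k=(u_b^2+v_b^2)N_b+v_b^2-(b/E_b)\re m_k$. The smeared pair amplitude, $\kappa=u_b^2m_k+v_b^2m_k^*-u_bv_b(2N_b+1)$, converges in the same way. The evolving state and the GGE are both Gaussian, so Wick's theorem extends the convergence to all smeared correlation functions. The main result is thus reduced to Estimates 1 and 2.

\section{Adiabaticity at Long Times}

Why must the mean field stop oscillating? A persistent oscillation would amplify some modes exponentially by parametric resonance, which Eq.~(\ref{number}) forbids. To make this precise we need a theorem of Borg's type \cite{Borg}, and we use the methods of Johnson and Moser and of Kotani \cite{JM,Kotani}. Related results for Jacobi matrices appear in Refs.~\cite{SimonCN,Remling}. The difficulty here is that number conservation says nothing about negative $\epsilon$.

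We begin with a monotonicity property. Let $y(0)$ be independent of $\epsilon$, with $|V(0)|<|U(0)|$. Let $\tilde y$ be the solution with $\tilde y(T)=(0,1)$, and put $\tilde z=\tilde U/\tilde V$. The Wronskian of $\partial_\epsilon y$ and $\tilde y$ has time derivative $-i(U\tilde V+V\tilde U)$, while that of $y$ and $\tilde y$ equals $U(T)$. Since $|z|,|\tilde z|<1$,
\begin{equation}
\partial_\eta\ln|U(\lambda+i\eta,T)|=\int_0^T\re\frac{1+z\tilde z}{1-z\tilde z}\,dt\ge0\qquad(\eta\ge0).
\label{mono}
\end{equation}

By Eq.~(\ref{holder}), the time translates of $\sigma(\max(t,0))$ have compact closure under locally uniform convergence. Let $\mu$ be a limit, along a sequence $T\to\infty$, of the probability measures obtained by drawing the translation uniformly from $[0,T]$. It is translation invariant. Estimate 1 follows if every such $\mu$ is supported on constant functions.

Denote averages over $\mu$ by $\langle\cdot\rangle_\mu$, and define
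\begin{equation}
\rho(\epsilon)=\epsilon+\big\langle\sigma(1+z_-)\big\rangle_\mu=\epsilon\Big\langle\frac{1-z_-}{1+z_-}\Big\rangle_\mu .
\label{rho}
\end{equation}
The two expressions are the mean values of $i\,d\ln U/dt$ and $i\,d\ln(U+V)/dt$. They agree because $\ln(1+z_-)$ is bounded. For the solution with $y(0)=(1,0)$ we have $\im\rho=\lim T^{-1}\langle\ln|U(\epsilon,T)|\rangle_\mu$, so $\eta\le\im\rho\le\eta+\sigma_+$.

Along the chosen sequence, $\im\rho$ is also the limit of $T^{-1}\ln|U(\epsilon,T)|$ for the actual $\sigma$. We apply the Poisson bound to the bounded function $e^{i\epsilon T}U$. On the real axis $\ln|U|\le\sigma_+T$. On a compact interval $J\subset(0,\infty)$, $\int_J|U|^2d\epsilon$ is bounded in $T$ by Eq.~(\ref{number}), because $U$ is a linear combination, with bounded coefficients, of components of the physical solution and their conjugates. Hence $\im\rho-\eta$ is at most $\sigma_+$ times the harmonic measure of $\mathbb R\setminus J$, and it vanishes on the positive axis. This function is nonnegative, bounded, and linear in $\mu$, so the same is true for almost every ergodic component of $\mu$. We may therefore assume that $\mu$ is ergodic and that $\rho$ is real and analytic on $(0,\infty)$.

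Consider $\Phi=\rho^2/\epsilon$. The harmonic function $\arg\rho$ lies in $(0,\pi)$. The second form in Eq.~(\ref{rho}) gives $\re(\rho/\epsilon)>0$, so the boundary values of $\arg\rho$ lie in $[0,\pi/2]$ on the positive axis and in $[\pi/2,\pi]$ on the negative axis. Thus $2\arg\rho-\arg\epsilon$ lies in $[0,\pi]$ on the boundary and hence everywhere, which means $\im\Phi\ge0$.

For $\epsilon=i\eta\to i\infty$, Eqs.~(\ref{flux}) and (\ref{holder}) give $z_-=-\sigma/2\epsilon+o(1/\eta)$. With $\sigma_1=\langle\sigma\rangle_\mu$, this implies $\Phi=\epsilon+2\sigma_1-(\langle\sigma^2\rangle_\mu-\sigma_1^2)/\epsilon+o(1/\eta)$. The Herglotz representation of $\Phi$ is therefore
\begin{equation}
\Phi(\epsilon)=\epsilon+2\sigma_1+\int_{(-\infty,0]}\frac{d\nu(x)}{x-\epsilon},\qquad \nu\ge0,\qquad\int d\nu=\langle\sigma^2\rangle_\mu-\sigma_1^2 .
\label{herglotz}
\end{equation}
Since $\Phi\ge0$ on the positive axis, $\Phi_0\equiv2\sigma_1-\int d\nu/|x|$ is finite. By dominated convergence, $\Phi\to\Phi_0$ as $\epsilon\to0$ along any ray in the upper half plane.

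We now bound $\Phi_0$ from below, using the fact that slow modes see only the mean of $\sigma$. Take $\epsilon=-p^2$ with $0<p^2<\sigma_-$. Then $\xi=U+V$ obeys $\ddot\xi=p^2(2\sigma-p^2)\xi$. Choose the real solution with $\xi(0)=1$ for which $f=\dot\xi/p\xi$ starts at $f_0=\sqrt{2\sigma_1}$. The equation $\dot f=p(2\sigma-p^2-f^2)$ keeps $f$ in $[\sqrt{\sigma_-},\sqrt{2\sigma_+}]$ and can be written
\begin{equation}
\frac{d}{dt}(f-f_0)=-p(f+f_0)(f-f_0)+p\,[2(\sigma-\sigma_1)-p^2].
\end{equation}
Let $I(\tau,t)=\int_\tau^t(\sigma-\sigma_1)\,dt'$ and $\Gamma=p\sqrt{\sigma_-}$. Using an integrating factor and integrating by parts, we find
\begin{equation}
|f(t)-f_0|\lesssim p^2+p\,e^{-\Gamma t}|I(0,t)|+p^2\int_0^te^{-\Gamma(t-\tau)}|I(\tau,t)|\,d\tau .
\end{equation}
The ergodic theorem gives $\langle|I(\tau,t)|\rangle_\mu=o(t-\tau)$. Hence $\limsup_{t\to\infty}\langle|f-f_0|\rangle_\mu\to0$ as $p\to0$, and $\langle\ln\xi\rangle_\mu$ grows at the rate $p[f_0+o(1)]$.

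At real $\epsilon$, every solution is bounded by a constant times the $|U|$ of the solution starting from $(1,0)$. Equation (\ref{mono}) then gives $\im\rho(-p^2+i\eta)\ge p[f_0+o(1)]$ for all $\eta>0$. On the ray $\epsilon=p^2(-1+i\vartheta)$, the limit $p\to0$ yields $\sqrt{1+\vartheta^2}\,\Phi_0\ge2\sigma_1$. Letting $\vartheta\to0$ forces $\nu=0$. By Eq.~(\ref{herglotz}) the variance of $\sigma$ vanishes, so $\mu$ is supported on a constant function. This proves Estimate 1.

\section{Quasiparticle Distribution at High and Low Momenta}

We next show that the time-averaged occupations are controlled by a smoothed version of $N^s$. The idea of moving a distance of order $1/T$ into the complex plane comes from the work of M\'at\'e, Nevai, and Totik on orthogonal polynomials \cite{MNT}. Its combination with a weak bound such as Eq.~(\ref{R}) is in the spirit of Ref.~\cite{SimonCD}. We work in the quadrant $\lambda,\eta>0$, which avoids the negative axis.

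Let $y(\epsilon,t)$ start from an $\epsilon$-independent vector $y_0$ with $F=1$. For $x,s>0$ define
\begin{equation}
A_0(x)=G\big(y_0,z_+(x,0)\big),\qquad \ell(s)=\ln\big[e^{-2sT}G\big(y(is,T),z_+(is,T)\big)\big].
\end{equation}
At time $T$, the functions $e^{i\epsilon T}(U-z_+V)$ and $z_+$ are bounded and analytic. We apply the Poisson bound to the first. To the second we apply Jensen's inequality with the convex function $-\ln(1-|z|^2)$. Adding the results, and using $F\le G$ and the conservation of $G$ at real energies, we obtain
\begin{equation}
\ln\big[e^{-2\eta T}F(\lambda+i\eta,T)\big]\le\int_0^\infty\omega_1(x)\ln A_0(x)\,dx+\int_0^\infty\omega_2(s)\,\ell(s)\,ds .
\label{quadrant}
\end{equation}
With $\Pi_\eta(x)=\eta/[\pi(x^2+\eta^2)]$, the harmonic measure of the quadrant has the densities
\begin{equation}
\omega_1=\Pi_\eta(x-\lambda)-\Pi_\eta(x+\lambda),\qquad \omega_2=\Pi_\lambda(s-\eta)-\Pi_\lambda(s+\eta)\lesssim\frac{\eta\lambda s}{(s^2+\lambda^2)^2}.
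\end{equation}
The last bound holds for $\eta\le\lambda/2$.

We first treat energies above a fixed $\lambda_0>0$, on which the constants may now depend. Take $y_0=(1,0)$, $\eta=1/T$, and $T$ large. At $\epsilon=is$ we have $\ln|U|^2-2sT=2\int_0^T\sigma\im z\,dt\le2\sigma_+rT$ and $G\le|U|^2(1+r^2)^2/(1-r^2)$. Equation (\ref{r}) gives $\ell(s)\lesssim T/s$, so the last term in Eq.~(\ref{quadrant}) is at most a constant times $\lambda^{-2}$.

Equations (\ref{G}) and (\ref{A}) give $\sqrt{A_0-1}\le u_i\sqrt{N^s}+v_i\sqrt{N^s+1}$. It follows that $\int_0^1x(A_0-1)\,dx$ is finite, and that $f_1=(A_0-1)1_{x\ge\lambda_0/4}$ is integrable with the weight $\sqrt x$. For $\lambda\ge\lambda_0/2$ and $x<\lambda_0/4$ we have $\omega_1\lesssim\eta x/\lambda^3$. Jensen's inequality applied to Eq.~(\ref{quadrant}) therefore gives $e^{-2\eta T}F-1\lesssim\lambda^{-2}+\Pi_\eta*f_1$. By Eq.~(\ref{flux}), the left-hand side equals $4\eta\int_0^Te^{-2\eta t}|V|^2dt$. Thus
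\begin{equation}
\overline{|V(\lambda+i\eta)|^2}\lesssim\lambda^{-2}+(\Pi_\eta*f_1)(\lambda)\qquad(\lambda\ge\lambda_0/2).
\label{complexV}
\end{equation}

To return to the real axis, note that $V$ is entire in $\epsilon$, with $|V|\le e^{(|\im\epsilon|+\sigma_+)t}$. For $t\le T$, the Poisson bound in the half plane $\im\epsilon<\eta$ gives
\begin{equation}
\ln|V(\lambda,t)|^2\le2+\int\Pi_\eta(\lambda-x)\ln|V(x+i\eta,t)|^2\,dx .
\end{equation}
Let $\lambda\ge\lambda_0$. The range $x<\lambda/2$ has weight $\lesssim\eta/\lambda$, and there $\ln|V|^2\le\ln\lambda^{-2}+O(T+|\ln\lambda|)$. The $O$ term contributes only a bounded amount. Jensen's inequality then gives
\begin{equation}
|V(\lambda,t)|^2\lesssim\lambda^{-2}+\int_{\lambda/2}^\infty\Pi_\eta(\lambda-x)\,|V(x+i\eta,t)|^2dx .
\end{equation}
The physical solution is $u_i(U,V)-v_i(V^*,U^*)$, and $v_i,v_\sigma\lesssim1/\lambda$, so $wN\lesssim|V|^2+\lambda^{-2}$. Combining these bounds with Eq.~(\ref{complexV}), we find $\overline{wN}\lesssim\lambda^{-2}+\Pi_{2\eta}*f_1$. The Poisson kernel is an approximate identity in $L^1$ with the weight $\sqrt{1+|x|}$. Hence, for every measurable $B\subset[\lambda_0,\infty)$,
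\begin{equation}
\limsup_{T\to\infty}\overline{\int_BwN}\lesssim\int_B(\epsilon^{-2}+f_1).
\label{high}
\end{equation}
The integrand on the right is integrable on $[\lambda_0,\infty)$. This settles the high-momentum tail and the sets of small measure in Estimate 2.

We turn to the low-momentum tail, $\epsilon<\lambda_1\le1$, where $wN\lesssim P+X/\epsilon$. For complex $\epsilon$ with $|\epsilon|\le1$, Eq.~(\ref{mode}) gives
\begin{equation}
\dot Q\le C_0\sqrt{|\epsilon|}\,Q,\qquad Q=|U+V|^2+|\epsilon||U-V|^2,\qquad C_0=2+2\sigma_+ .
\label{Q}
\end{equation}
Set $k_T=(\ln T)/(2C_0T)$. For $k\le k_T$ and $t\le T$, Eq.~(\ref{Q}) gives $P+X/\epsilon\lesssim\sqrt T/k^2$. These modes contribute $\lesssim\sqrt T\,k_T$, which tends to zero.

For $k_T\le k\le1$ we use Eq.~(\ref{quadrant}) with $\lambda=k^2$ and $\eta=k/T$. We take $y_0=y_i(\lambda)$, held fixed as $\epsilon$ varies, so that $|y_0|^2\lesssim1/k$. Equations (\ref{r}) and (\ref{Q}) for $s\le1$, and the bound $|y|\le e^{(s+\sigma_+)T}|y_0|$ for $s\ge1$, give
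\begin{equation}
\ell(s)\lesssim T\sqrt s+\ln(2+1/s)+\ln(2/k).
\end{equation}
The last term in Eq.~(\ref{quadrant}) is thus at most a constant times $(\eta/\lambda)[kT+\ln(2/k)]$, which is bounded for $k\ge k_T$.

For a real vector $y_0$ with moments $X_0$ and $P_0$, one has $2G(y_0,z)-1=2(X_0P_z+P_0X_z)$ in the notation of Eq.~(\ref{XzPz}). For $y_i(x)$, these moments are $X_0=1/4P_0=\frac12(1+2\sigma_i/x)^{-1/2}$. Comparing $y_i(\lambda)$ with $y_i(x)$, we obtain $\ln A_0(x)\le\ln A(x)+\frac12|\ln(x/\lambda)|$. The second term has a bounded integral against $\omega_1$. Jensen's inequality then gives $F(\lambda+i\eta,T)\lesssim1+(\Pi_\eta*N^s)(\lambda)$, where $N^s$ is set to zero for $x<0$. Using Eq.~(\ref{mono}) and then Eq.~(\ref{flux}), we arrive at
\begin{equation}
\overline{P}\le2\,\overline{|U(\lambda)|^2}\le2\,\overline{|U(\lambda+i\eta)|^2}\le\frac{F(\lambda+i\eta,T)}{\eta T}\lesssim\frac{1+(\Pi_\eta*N^s)(\lambda)}{k}.
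\label{Pbar}
\end{equation}

We integrate this over $k_T^2\le\lambda\le\lambda_1$ with the measure $k\,d\lambda/4\pi^2$, remembering that $\eta=\sqrt\lambda/T$. For each $x>0$, the integral of $\Pi_\eta(\lambda-x)$ over these $\lambda$ is $\lesssim1$ from the range $x/2\le\lambda\le2x$ and $\lesssim1/(Tk_T)$ from the rest. For $x>2\lambda_1$ it is $\lesssim1/(Tx^2)$. Therefore
\begin{equation}
\limsup_{T\to\infty}\int_{k_T^2<\epsilon<\lambda_1}\overline P\lesssim\lambda_1+\int_0^{2\lambda_1}N^s(x)\,dx .
\end{equation}
This tends to zero with $\lambda_1$, because $\ik w_bN^s<\infty$ and $w_b\sqrt\epsilon\ge\sqrt{2b}$.

Finally, the last of Eqs.~(\ref{XPY}), together with $Y(0)=0$ and $|Y|\le\sqrt{XP}$, gives
\begin{equation}
2\sigma_-\overline{X}/\epsilon\le\overline P+\frac{P(T)+X(T)/\epsilon}{2kT}.
\end{equation}
By Eq.~(\ref{IRenergy}), the last term contributes $\lesssim1/(Tk_T)$, which tends to zero. This proves Estimate 2 and completes the proof of the main result.

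\section{Steady-State Condensate Population}

How much of the condensate survives? We can now take the limit $t\to\infty$ in both conservation laws. For Eq.~(\ref{number}) we use Eq.~(\ref{R3}) with $f=1$. For Eq.~(\ref{log}) we use $X/\epsilon=(N_b+\frac12+\re m_k)/E_b$ and Eq.~(\ref{dephase}), again with $b=\sigma^s$. The vacuum integrals are
\begin{equation}
\ik v_b^2=\frac{(2b)^{3/2}}{24\pi^2},\qquad \ik\Big(\frac1{2E_i}-\frac1{2E_b}\Big)=\frac{\sqrt{2b}-\sqrt{2\sigma_i}}{4\pi^2}.
\end{equation}
In terms of $\theta=4\sqrt{n_c^sa_f^3/\pi}$ and $\beta=8a_f\sqrt{n_ia_i/\pi}$, the result is the pair of sum rules
\begin{align}
\ik\frac{\epsilon+b}{E_b}N^s&=n-n_c^s-\frac23\theta n_c^s,\label{S1}\\
g_f\ik\frac{N^s}{E_b}&=\ln\frac{n_c^s}{n_i}+2\theta-\beta .\label{S2}
\end{align}

The left-hand side of Eq.~(\ref{S2}) is nonnegative, and so is $\beta$. Hence $\theta e^\theta\ge\theta_i\equiv4\sqrt{n_ia_f^3/\pi}$. The left-hand side of Eq.~(\ref{S1}) is at least $n_c^s$ times that of Eq.~(\ref{S2}). With $W$ the Lambert function, these two observations give
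\begin{equation}
n_c^s\ge n_i\,e^{-2W(\theta_i)},\qquad n_c^s\Big(1+\ln\frac{n_c^s}{n_i}+\frac83\theta-\beta\Big)\le n .
\label{bounds}
\end{equation}
The left-hand side of the second inequality increases with $n_c^s$ wherever Eq.~(\ref{S2}) is nonnegative, so it is an upper bound on $n_c^s$.

Consider a quench from the ideal gas, $a_i=0$. For $\theta_i\ll1$, Eq.~(\ref{bounds}) places the depleted fraction between $\frac43\theta_i$ and $2\theta_i$ to leading order. The known result at fixed $n_c$, namely $\frac\pi2\theta_i$ \cite{YR16}, lies in this range. For $\theta_i\gg1$, the lower bound on $n_c^s$ behaves as $(\pi/64)\,a_f^{-3}\ln^2(na_f^3)$. The final condensate fraction therefore falls no faster than a power of $a_f$, and there is no critical quench depth.

References \cite{YR13,KL} describe the approach to resonance by replacing $a_f$ with $a_f/\sqrt{1+n^{2/3}a_f^2}$. Our results apply with this effective length, and unitarity then corresponds to $a_fn^{1/3}=1$. With $x=n_c^s/n$ we have $\theta=4\sqrt{x/\pi}$. At $x=0.16$, $\ln x+2\theta\approx-0.03$ is negative. At $x=0.32$, $x(1+\ln x+8\theta/3)\approx1.04$ exceeds one. We conclude that, at the unitary point of the model,
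\begin{equation}
0.16<n_c^s/n<0.32 .
\end{equation}

\section{Conclusion}

We have proved that the self-consistent Bogoliubov dynamics of a quenched Bose gas relaxes for every repulsive quench. The steady state that Kain and Ling showed to be self-consistent is in fact reached from the initial ground state. Its GGE describes smeared correlation functions at all sufficiently late times, and not only their time averages. The survival of the condensate, previously observed numerically, follows from the explicit bounds (\ref{alltime}) and (\ref{bounds}). These show that the transition to a noncondensed state found in the quasi-adiabatic approximation does not occur in the full equations.

Our proof gives no rate of convergence, and it does not determine the coefficient of the $k^{-4}$ tail of $N_k^s$. It is restricted to zero initial temperature. It also concerns the mean-field equations, which omit quasiparticle collisions and three-body processes and are not a controlled approximation to a real gas at large $na_f^3$.

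\appendix
\section{}

Here we prove that Eqs.~(\ref{mode}) and (\ref{log}) have a unique continuous solution and that it satisfies Eq.~(\ref{number}). The integral in Eq.~(\ref{log}) is initially understood as the limit of a momentum cutoff. Once Eq.~(\ref{number}) is known, it converges absolutely. In this appendix, constants may depend on a fixed final time $T$ and on a bound for $\sigma$ on $[0,T]$.

First let $\sigma$ be any continuous function, and let $\epsilon\ge1$. Then $n_k\lesssim1$, $n_k\le\min(|\kappa|,|\kappa|^2)$, and $|\kappa(0)|\lesssim1/\epsilon$. The equation $i\dot\kappa=2(\epsilon+\sigma)\kappa+\sigma(1+2n_k)$ gives $\kappa=\kappa_1+\kappa_2$, where, with $\phi(\tau,t)=2\int_\tau^t(\epsilon+\sigma)\,dt'$,
\begin{equation}
\kappa_1=-i\int_0^t\sigma e^{-i\phi(\tau,t)}d\tau,\qquad \kappa_2=\kappa(0)e^{-i\phi(0,t)}-2i\int_0^t\sigma n_ke^{-i\phi(\tau,t)}d\tau .
\label{duhamel}
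\end{equation}
Gronwall's inequality yields
\begin{equation}
|\kappa(t)|\lesssim\epsilon^{-1}+|\kappa_1(t)|+\int_0^t|\kappa_1|\,d\tau .
\label{gronwall}
\end{equation}
Up to a phase, $\kappa_1$ is the Fourier transform, at frequency $2\epsilon$, of $j(\tau)=\sigma(\tau)\exp(-2i\int_\tau^t\sigma\,dt')\,1_{[0,t]}(\tau)$. Plancherel's theorem gives $\int_1^\infty|\kappa|^2d\epsilon\lesssim1$. Hence $n_k$ is bounded in $L^1(d\epsilon)$ on $[1,\infty)$, and $|\kappa_2|$ is at most $O(1/\epsilon)$ plus a function bounded in that space. For $\kappa_1$ we use
\begin{equation}
\Big|\int_M^{M'}\epsilon^{-1/2}e^{-2i\epsilon\tau}d\epsilon\Big|\lesssim\min\big(\tau^{-1/2},M^{-1/2}\tau^{-1}\big).
\label{osc}
\end{equation}
Together these give, for $M'>M\ge1$,
\begin{equation}
\Big|\int_{M<\epsilon<M'}\frac{X-\frac12}{\epsilon}\Big|\lesssim M^{-1/2}\ln(2M).
\label{tail}
\end{equation}
In particular, the cutoff limit in Eq.~(\ref{log}) exists.

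To construct a solution, keep only the modes with $\epsilon\le\Lambda$ in the rate equation. For $n_c$ and the functions $(X/\epsilon,P,Y/k)\in L^1$, this is an ordinary differential equation with a locally Lipschitz right-hand side. It obeys the cutoff version of Eq.~(\ref{log}) and conserves $n_c+\int_{\epsilon\le\Lambda}n_k$, which is at most $n$. The derivation of Eq.~(\ref{alltime}) still applies, because $E_b-\epsilon-b<0$. The cutoff solution is therefore global, with $\sigma_-\le\sigma\le\sigma_+$.

Over a time $h\le1$, the modes below $M$ change $\ln n_c$ by $\lesssim hM^{3/4}$, as in Sec.~II. Those above $M$ are controlled by Eq.~(\ref{tail}). The choice $M=h^{-4/5}$ shows that $\sigma$ is H\"older continuous with exponent $1/3$ on $[0,T]$, uniformly in $\Lambda$. The function $j$ is then bounded in the Sobolev space $H^{3/10}$. Equation (\ref{gronwall}) gives $\int_1^\infty\epsilon^{3/5}n_k\,d\epsilon\lesssim1$, and so $\int_{\epsilon>M}n_k\lesssim M^{-1/10}$. By the Arzel\`a--Ascoli theorem, $\sigma$ converges locally uniformly along a sequence $\Lambda\to\infty$. This tail bound and Eq.~(\ref{tail}) allow us to pass to the limit in Eqs.~(\ref{number}) and (\ref{log}).

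For uniqueness, suppose that two continuous solutions agree up to a time $t_0$. Let $\Delta$ be the largest difference of their mean fields on $[t_0,t_0+h]$, and denote differences by $\delta$. For $\epsilon\le1$, the variables $(X/\epsilon,P,Y/k)$ are $\lesssim k^{-2}$, and Eq.~(\ref{XPY}) gives $|\delta X|/\epsilon\lesssim h\Delta/k^2$.

For $\epsilon\ge1$, we have $|\delta j|\lesssim\Delta$ on $[t_0,t]$ and $|\delta j|\lesssim h\Delta$ on $[0,t_0]$. The norm of $\delta\kappa_1$ in $L^2(d\epsilon)$ is thus $\lesssim h^{1/2}\Delta$. By Eq.~(\ref{osc}), so is its contribution to Eq.~(\ref{log}). The relation $|\kappa|^2=n_k(n_k+1)$ bounds $|\delta n_k|$ by $|\delta\kappa|$ times the sum of the two values of $|\kappa|$. Equation (\ref{duhamel}) and Gronwall's inequality then give $\|\delta\kappa\|_{L^2}\lesssim h^{1/2}\Delta$ and $\|\delta n_k\|_{L^1}\lesssim h^{1/2}\Delta$. It follows that $\delta\kappa_2$ is $O(h\Delta/\epsilon)$ plus a function whose $L^1$ norm is $\lesssim h^{1/2}\Delta$.

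Inserting these bounds into Eq.~(\ref{log}) gives $\Delta\lesssim h^{1/2}\Delta$. Hence $\Delta=0$ for small $h$, and the two solutions coincide at all times.

\end{document}
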